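\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}

\newcommand{\D}{\mathbf{D}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Holim}{Holim}

\begin{document}

\title{Non-left-completeness without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman constructed a family of abelian categories whose derived categories
fail to be left-complete; it includes the representations of $\mathbb{G}_a$
in positive characteristic. We give a short proof of his theorem, in full
generality, which chooses no resolution and computes no product or Ext
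group. The ingredients are a two-dimensional module and restriction of
scalars.
\end{abstract}

\subjclass[2020]{Primary 18G80, secondary 18E10}
\keywords{Derived categories, left-completeness, products}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Assumed background}

The proof uses only the basic formalism of derived categories, for which we
refer to Verdier~\cite{Verdier}. A short exact sequence gives a triangle,
and hence long exact sequences of Hom groups. An exact functor, applied
termwise, passes to derived categories and respects these triangles. Every
morphism $X\to Y$ in a derived category is a chain map $X\to Y'$ followed
by the inverse of a quasi-isomorphism $Y\to Y'$.

To make sense of the statements we also recall that the derived category of
a Grothendieck abelian category has products and coproducts, the latter
formed termwise~\cite[Tag~07D9]{Stacks}. All rings are commutative.

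\section{The counterexample}

The derived category $\D(\ca)$ of a Grothendieck category is called
\emph{left-complete} when each object $x$ maps isomorphically to the
homotopy limit $\Holim x^{\geq -n}$ of its truncations.
Neeman~\cite{Neeman} tests this condition on
$x=\coprod_{i\geq1}A[i]$, with $A\in\ca$. The truncations of this object
are the finite products $\prod_{i=1}^nA[i]$, and their homotopy limit is
$\prod_{i\geq1}A[i]$. Since $H^0(x)=0$, a single non-zero class in $H^0$
of the product rules out left-completeness. Here are his $\ca$ and $A$.

\begin{construction}\label{C}
Fix a field $k$, a finitely generated $k$--algebra $R_1$, and an ideal
$\m\subset R_1$ with $R_1/\m=k$.
\begin{enumerate}
\item[(i)]
The ring $R$ is the tensor product over $k$ of copies of $R_1$ indexed by
$j=1,2,\ldots$, meaning the colimit of the finite tensor products. We write
$\Phi_j:R_1\to R$ for the $j$th factor.
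\item[(ii)]
An $R$--module belongs to the full subcategory $\ca$ if each of its
elements is killed by $\Phi_j(\m)$ for all sufficiently large $j$.
\item[(iii)]
The object $A$ is the vector space $k$, with every $\Phi_j(\m)$ acting as
zero.
\end{enumerate}
The category $\ca$ is closed under submodules, quotients and direct sums,
and is generated by its cyclic modules. It is therefore a Grothendieck
category.
\end{construction}

We will reprove the following.

\begin{theorem}[Neeman]\label{T}
In Construction~\ref{C}, suppose that the $(R_1)_\m$--module $k$ is not
projective. Then, with the product taken in $\D(\ca)$,
\[
H^0\left(\prod_{i=1}^\infty A[i]\right)\quad\neq\quad0\ .
\]
\end{theorem}

This is \cite[Theorem~1.2]{Neeman}. The shift $[i]$ is missing from the
display there, but is present in the discussion and in the proof. The
condition defining $\ca$ is read element by element, as in
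\cite[Caution~2.2]{Neeman} and \cite[Section~3]{HNR}.

\begin{remark}
We recall two consequences from \cite[Remarks~1.3 and~1.4]{Neeman}. When
$k$ has characteristic $p>0$, the choice $R_1=k[x]/(x^p)$ gives
$\ca\simeq\operatorname{Rep}(\mathbb{G}_a)$, so
$\D(\operatorname{Rep}(\mathbb{G}_a))$ is not left-complete. Also, the
product $P$ in the theorem satisfies
$P\cong A[1]\oplus\cdots\oplus A[n]\oplus P[n]$. Hence
$H^n(P)\cong H^0(P)\neq0$ for every $n\geq0$.
\end{remark}

\begin{remark}
The proof in~\cite{Neeman} builds a model for $P$. It dualizes a minimal
free resolution of $k$, proves a lemma on tensor products of injective
envelopes, and passes to a colimit of tensor powers, which must be seen to
be injective in $\ca$. It then describes products in $\ca$ and examines the
possible primitives of an explicit cycle. We keep Neeman's idea of placing
the $i$th component of the cycle in a block of $i$ tensor factors, with the
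blocks moving off to infinity. But we let the universal property of $P$
supply the cycle, and none of the constructions just listed is needed.

Two later arguments are close in spirit. Bhatt and
Scholze~\cite[Section~3.3]{BS} treat a different example, the discrete
modules over $\prod_{n\geq1}\mathbb{Z}_p$, and they too assemble cup
products of degree-one classes into a class in a product. They express
$H^0$ of the product as a colimit of products of cohomology groups of open
subgroups, and then use the cohomology of $\mathbb{Z}_p^n$ and a transfer
argument. Hall, Neeman and Rydh~\cite[proof of Proposition~3.1]{HNR}, in
showing that $\D(\operatorname{Rep}(\mathbb{G}_a))$ has no non-zero compact
objects in characteristic $p$, detect morphisms by means of the retraction
of $R$ onto finitely many factors. Our functors $F_S$ are this same device.
The point of this note is that it suffices for both steps of the proof: it
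shows that the components of the cycle are non-zero, and that the cycle is
not a boundary. For the failure of truncation methods in other categories,
see~\cite{CNPS,HPSV}.
\end{remark}

\section{The proof}

From now on we write $k$ for $A$. The hypothesis of Theorem~\ref{T} forces
the noetherian local ring $(R_1)_\m$ not to be a field, so $\m\neq\m^2$ by
Nakayama's lemma. Choose a $k$--subspace $I$ of codimension one in $\m$
with $\m^2\subset I$, and choose $t\in\m\smallsetminus I$. As
$R_1=k\oplus\m$, the subspace $I$ is an ideal, and $R_1/I=k[t]/(t^2)$.

Let $E_j\in\ca$ be the module $R_1/I$, where the $j$th factor of $R$ acts
by multiplication and $\Phi_i(\m)$ acts as zero for $i\neq j$. There is an
exact sequence
\begin{equation}\tag{$*_j$}
0\la k\xrightarrow{\ u\ }E_j\xrightarrow{\ v\ }k\la0\ ,
\qquad u(1)=t,\quad v(a+bt)=a\ ,
\end{equation}
and $uv:E_j\to E_j$ is multiplication by $t_j=\Phi_j(t)$. Let
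$e_j:k\to k[1]$ be the connecting morphism. For a finite set
$S=\{j_1<\cdots<j_n\}$ of positive integers, let $e_S$ be the composite
\[
k\xrightarrow{\ e_{j_1}\ }k[1]\xrightarrow{\ e_{j_2}[1]\ }\cdots
\xrightarrow{\ e_{j_n}[n-1]\ }k[n]\ .
\]
In particular $e_\emptyset$ is the identity of $k$.

Next let $F_S:\ca\to\ca$ be the functor which switches off the factors
outside $S$. That is, $F_S$ is restriction of scalars along the
$k$--algebra map $R\to R$ which fixes the $j$th factor for $j\in S$ and
kills $\Phi_j(\m)$ for $j\notin S$. It leaves the underlying vector spaces
and linear maps alone, so it is exact and acts on $\D(\ca)$. We have
$F_S(k)=k$, and moreover:
\begin{enumerate}
\item[(i)]
If $j\in S$, then $F_S$ leaves $(*_j)$ unchanged. Hence $F_S(e_S)=e_S$.
\item[(ii)]
If $j\notin S$, then every $\Phi_i(\m)$ acts as zero on $F_S(E_j)$. Hence
$F_S$ takes $(*_j)$ to a split exact sequence.
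\end{enumerate}

The following lemma is an instance of the classical K\"unneth formula, but
it takes only a few lines to prove directly.

\begin{lemma}\label{L}
For every finite set $S$, the morphism $e_S$ is non-zero.
\end{lemma}

\begin{proof}
We use induction on the size of $S$, starting from $e_\emptyset\neq0$. It
suffices to show that, if $|S|=n$ and $j\notin S$, then
$e_j[n]\circ e_S=0$ implies $e_S=0$.

If $e_j[n]\circ e_S=0$, the triangle of $(*_j)$ gives a morphism
$g:k\to E_j[n]$ with $e_S=v[n]\circ g$. Multiplication by $t_j$ commutes
with all chain maps, hence with all morphisms of $\D(\ca)$, and it is zero
on $k$. Therefore
\[
u[n]\circ e_S\ =\ (uv)[n]\circ g\ =\ t_j\circ g\ =\ g\circ t_j\ =\ 0\ .
\]
Now apply $F_S$. By (i) this fixes $e_S$, and by (ii) it turns $u[n]$ into
a split monomorphism. Thus $e_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Put $P=\prod_{i\geq1}k[i]$, with projections $\pi_i$, and put
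$S_i=\{i+1,\ldots,2i\}$. Since $S_i$ has $i$ elements, the universal
property of $P$ gives a morphism
\[
f:k\la P\qquad\text{with}\qquad \pi_i\circ f=e_{S_i}
\quad\text{for all }i\geq1\ .
\]
Replacing $P$ by a quasi-isomorphic complex of objects of $\ca$, we may
assume that $f$ is a chain map. We claim that the cycle $f(1)\in P^0$ is
not a boundary.

Suppose that $f(1)=dy$ with $y\in P^{-1}$. Because $P^{-1}$ lies in $\ca$,
there is an $n\geq1$ such that $\Phi_j(\m)y=0$ for all $j>n$. Take $S=S_n$.
In the module $F_S(P^{-1})$ the element $y$ is killed by \emph{every}
$\Phi_j(\m)$: for $j\in S$ by the choice of $n$, and for $j\notin S$ by the
definition of $F_S$. So $1\mapsto y$ is an $R$--linear map
$k\to F_S(P^{-1})$, and it is a null-homotopy of $F_S(f)$. By (i) we obtain
\[
e_S\ =\ F_S(e_S)\ =\ F_S(\pi_n)\circ F_S(f)\ =\ 0\ ,
\]
contradicting Lemma~\ref{L}. Hence $f(1)$ defines a non-zero class in
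$H^0(P)$.
\end{proof}

\begin{caution}
We do not assert that $F_S$ preserves products. It is applied only to the
single equation $\pi_n\circ f=e_S$ in $\D(\ca)$, and for this $\pi_n$ need
not be a chain map.
\end{caution}

\begin{remark}
The hypotheses on $R_1$ served only to give $\m\neq\m^2$. The conclusion of
Theorem~\ref{T} therefore holds for every commutative $k$--algebra $R_1$,
finitely generated or not, with an ideal $\m\neq\m^2$ such that $R_1/\m=k$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS}
Bhargav Bhatt and Peter Scholze, \emph{The pro-\'etale topology for
schemes}, Ast\'erisque \textbf{369} (2015), 99--201; arXiv:1309.1198.

\bibitem{CNPS}
Wojciech Chach\'olski, Amnon Neeman, Wolfgang Pitsch, and J\'er\^ome
Scherer, \emph{Relative homological algebra via truncations}, Doc. Math.
\textbf{23} (2018), 895--937; arXiv:1702.05357.

\bibitem{HNR}
Jack Hall, Amnon Neeman, and David Rydh, \emph{One positive and two
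negative results for derived categories of algebraic stacks}, J. Inst.
Math. Jussieu \textbf{18} (2019), 1087--1111; arXiv:1405.1888.

\bibitem{HPSV}
Dolors Herbera, Wolfgang Pitsch, Manuel Saor\'{\i}n, and Simone Virili,
\emph{A poisonous example to explicit resolutions of unbounded complexes},
Publ. Mat. \textbf{70} (2026), 445--492; arXiv:2407.09741.

\bibitem{Neeman}
Amnon Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett.
\textbf{18} (2011), no.~5, 827--832. Numbering as in arXiv:1103.5539.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\bibitem{Verdier}
Jean-Louis Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories
ab\'eliennes}, Ast\'erisque \textbf{239}, Soc. Math. France, 1996.

\end{thebibliography}

\end{document}
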